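\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}

\begin{document}

\title[Odd functions and alternating sums]
{Odd functions and alternating sums of Virasoro characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
E. Mukhin expressed triple and quintuple products divided by
$(q^n;q^n)_\infty$ as alternating sums of Virasoro characters, see
\cite{M}. We give a short proof of both formulae. It rests on a
reflection symmetry of the coefficients of the product, and this
symmetry does not depend on $n$.
\end{abstract}

\maketitle

\section{Introduction}
The character of a Virasoro module in a minimal series is a difference
of two theta series divided by the Euler product. Few of these
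characters are infinite products, but many of their linear
combinations are.

Let $p,p'>1$ be coprime integers. Take positive integers $a',b,b',c$
with $2b\mid p$, $a'b'\mid p'$, $c$ odd and $c<a'$, and put $B=bb'$,
$n=pp'/(2a'B)$. The main theorem of Mukhin's paper \cite{M} is the
identity
\begin{multline}\label{intro}
\frac{(q^{B(a'-c)/2},q^{B(a'+c)/2},q^{Ba'};q^{Ba'})_\infty}
{(q^n;q^n)_\infty}\\
=q^{\frac{(p-p')^2-(cB)^2}{8Ba'}}
\sum_{r,s}(-1)^{\frac{p'r/b'-ps/b+c}{2}}\chi^{(p,p')}_{rb,sb'}(q^n),
\end{multline}
where $0<r<p/b$, $0<s<p'/b'$, $r$ is odd and $ps\equiv bc\pmod{a'}$.
It has a companion for the quintuple product. The cases with one or two
characters go back to \cite{BF} and the papers cited there, see also
\cite{FFW}. A family in which the product equals $1$ was found in
\cite{MMO}.

The numerator on the left of \eqref{intro} involves neither $p$ nor
$p'$. This suggests the following question.

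\medskip
{\bf Question.} Which property of this numerator allows it to be
expanded in the characters of infinitely many minimal series?
\medskip

The answer is a symmetry. Write the numerator as a theta series
$\sum_x w(x)q^{E(x)}$, where $E$ is an even quadratic polynomial. Such
a series has an expansion in the characters $\chi_{rb,sb'}^{(p,p')}$,
with values of $w$ as coefficients, as soon as
\[
w(z+y)=-w(z-y)
\]
for all multiples $z$ of $p/b$ and $y$ of $p'/b'$. For the triple
product a parity check gives this relation for all even $z$ and all
multiples $y$ of $a'$. This covers every admissible pair $(p,p')$ at
once.

The only earlier proof of \eqref{intro} known to us is that of
\cite{M}. It cuts the theta series into $2n$ pieces, counts the pairs
$(r,s)$, attaches two residues to each pair, shows that these $2n$
residues are distinct, and then matches signs and exponents piece by
piece. The quintuple product needs a second such matching, with a case
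distinction in the count. Our proof starts from the same classical
facts, namely the Rocha-Caridi formula and the two product identities.
The counting and the matching disappear, and one short lemma serves
both products. The whole proof of \eqref{intro} is in Sections
\ref{odd sec} and \ref{triple proof}.

The symmetry itself is standard. Cappelli, Itzykson and Zuber
\cite{CIZ} label the characters by the residue of $p'r-ps$ modulo
$2pp'$ and use their antisymmetry under $p'r-ps\mapsto p'r+ps$. Our
Lemma \ref{key} is an elementary form of this description. Eholzer and
Skoruppa \cite[Section 3]{ES} obtain product formulae by writing single
characters, and some sums of two, as theta series with periodic
coefficients. What we add is the observation that the symmetry, stated
as above, passes from a pair of moduli to their multiples, and that
this proves Mukhin's formulae.

As by-products we get the versions of the formulae with other signs,
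whose statements need small corrections, and the theorems of \cite{M}
on the signs of coefficients, with one hypothesis removed. We do not
address the general sign conjectures of \cite{M}.

Section \ref{mm sec} fixes the notation for characters. The theorems
are stated in Section \ref{results sec} and proved in Section
\ref{proof sec}.

\section{Minimal models}\label{mm sec}
We write
$(u_1,\dots,u_k;v)_\infty=\prod_{i\geq0}(1-u_1v^i)\cdots(1-u_kv^i)$.
All series are formal series in a fractional power of $q$.

For coprime $p,p'>1$, the irreducible Virasoro modules of the $(p,p')$
minimal series carry labels $0<r<p$, $0<s<p'$. Their characters
$\operatorname{Tr}q^{L_0}$ are given by the Rocha-Caridi formula
\cite{RC}:
\[
\chi_{r,s}^{(p,p')}(q)=\frac{q^{-\frac{(p-p')^2}{4pp'}}}{(q;q)_\infty}
\sum_{j\in\Z}\Big(q^{\frac{(2pp'j+p'r-ps)^2}{4pp'}}
-q^{\frac{(2pp'j+p'r+ps)^2}{4pp'}}\Big).
\]
Put $k=2pj+r$ in the first term and $k=-2pj-r$ in the second. Then
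\begin{equation}\label{RC}
\chi_{r,s}^{(p,p')}(q)=\frac{q^{-\frac{(p-p')^2}{4pp'}}}{(q;q)_\infty}
\Big(\sum_{k\in r+2p\Z}-\sum_{k\in -r+2p\Z}\Big)
q^{\frac{(p'k-ps)^2}{4pp'}}.
\end{equation}
The character is unchanged when $(r,s)$ is replaced by $(p-r,p'-s)$.
Its coefficients are dimensions, so they are non-negative. Its
exponents lie in $\Delta_{r,s}+\Z_{\geq0}$, where
\[
\Delta_{r,s}=\frac{(p'r-ps)^2-(p-p')^2}{4pp'}.
\]

\section{Main results}\label{results sec}
We keep the parameters of \cite{M}, and refer to its theorems by their
numbers in the arXiv version. Let $p,p'>1$ be coprime and let
$a\in\{2,3\}$. Let $a',b,b'$ be positive integers with $ab\mid p$ and
$a'b'\mid p'$. Let $c$ be an integer, $0\leq c<a'$, which is odd if
$a=2$. Put
\[
P=\frac pb,\quad P'=\frac{p'}{b'},\quad B=bb',\quad
n=\frac{PP'}{aa'},\quad
e=\begin{cases}-c&\text{if } a=2,\\ a'-3c&\text{if } a=3.\end{cases}
\]
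Thus $P$ and $P'$ are coprime, $a\mid P$ and $a'\mid P'$. For $0<r<P$
and $0<s<P'$ we abbreviate
\[
X_{r,s}=q^{\frac{(p-p')^2-(eB)^2}{4Baa'}}\,\chi^{(p,p')}_{rb,sb'}(q^n).
\]
Among the pairs in this range, the {\it contributing pairs} of the
first and second type form the sets
\begin{align*}
\A_1&=\{(r,s):\ P'r-Ps\equiv e \pmod{2aa'}\},\\
\A_2&=\{(r,s):\ -P'r-Ps\equiv e \pmod{2aa'}\}.
\end{align*}
The proofs will show that these sets are disjoint. For a contributing
pair we define an integer $f_{r,s}$ by
\begin{equation}\label{f}
\pm P'r-Ps=2aa'f_{r,s}+e,
\end{equation}
with the upper sign on $\A_1$ and the lower sign on $\A_2$.

\subsection{Triple products}
Here $a=2$, so that $P'$, $a'$ and $c$ are odd.

\begin{theorem}[{\cite[Theorem 3.2]{M}}]\label{triple}
We have
\begin{equation}\label{triple for}
\frac{(q^{B(a'-c)/2},q^{B(a'+c)/2},q^{Ba'};q^{Ba'})_\infty}
{(q^n;q^n)_\infty}
=\sum_{\A_1}X_{r,s}-\sum_{\A_2}X_{r,s}.
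\end{equation}
Equivalently, \eqref{intro} holds.
\end{theorem}
The proof is in Section \ref{triple proof}. For the earlier special
cases see \cite{BF}, \cite{FFW} and \cite{MMO}.

For even $n$ the same characters can be combined with other signs. Put
$t_{r,s}=(P'r-Ps+c)/(2a')$.

\begin{theorem}[{cf. \cite[Theorem 3.3]{M}}]\label{triple a}
Let $n$ be even, and choose $\delta=\pm1$ so that
$c\equiv\delta a'\pmod 4$. Then
\begin{multline*}
\frac{(\delta q^{B(a'-c)/2},-\delta q^{B(a'+c)/2},-q^{Ba'};
-q^{Ba'})_\infty}{(q^n;q^n)_\infty}\\
=\sum_{\A_1\cup\A_2}(-1)^{t_{r,s}(t_{r,s}+\delta)/2}X_{r,s}.
\end{multline*}
\end{theorem}
The proof is in Section \ref{signed proof}.

\begin{rem}
The statement in \cite{M} has $a't_{r,s}$ in place of our $t_{r,s}$.
This is harmless if $a'\equiv1\pmod4$, but needs correcting otherwise.
For $(p,p')=(4,3)$, $a'=3$, $B=c=1$, the product is $1+q+\cdots$, while
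the signs printed there give
$\chi^{(4,3)}_{1,1}(q^2)-\chi^{(4,3)}_{3,1}(q^2)=1-q+\cdots$.
\end{rem}

\subsection{Quintuple products}
Here $a=3$, so that $3\nmid a'$. Put
\[
Q(u,v)=(u,u^{-1}v,v;v)_\infty\,(u^2v,u^{-2}v;v^2)_\infty.
\]

\begin{theorem}[{\cite[Theorem 3.9]{M}}]\label{quint}
We have
\begin{equation}\label{quint for}
\frac{Q(q^{Bc},q^{2Ba'})}{(q^n;q^n)_\infty}
=\sum_{\A_1}X_{r,s}-\sum_{\A_2}X_{r,s}.
\end{equation}
\end{theorem}
The proof is in Section \ref{quint proof}. For $n\leq2$ see \cite{BF}
and \cite{FFW}.

\begin{theorem}[{cf. \cite[Theorem 3.10]{M}}]\label{quint a}
Let $(\sigma,\tau,d,c_0)$ be one of
\[
(-1,1,2,1),\qquad (1,-1,4,0),\qquad (-1,-1,4,2).
\]
Assume that $d\mid P'/a'$, or else that $d\mid P$ and
$c\equiv c_0\pmod d$. Put $\kappa(j)=\sigma^j\tau^{j(j-1)/2}$. Then
\[
\frac{Q(\sigma q^{Bc},\tau q^{2Ba'})}{(q^n;q^n)_\infty}
=\sum_{\A_1}\kappa(f_{r,s})X_{r,s}-\sum_{\A_2}\kappa(f_{r,s})X_{r,s}.
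\]
\end{theorem}
The proof is in Section \ref{signed proof}.

\begin{rem}
Formula \eqref{f} corrects misprints in the definition of $f_{r,s}$ in
\cite{M}. The first hypothesis is printed there as $d\mid P'$, but the
proof there also uses $d\mid n$. Together these two conditions say
that $d\mid P'/a'$.
\end{rem}

\subsection{Signs of coefficients}
The left hand sides of \eqref{triple for} and \eqref{quint for} depend
only on $a',B,c,n$. Let these be any positive integers such that
$c<a'$, $\gcd(a',ac)=\gcd(B,n)=1$, and $c$ is odd if $a=2$. Denote the
corresponding left hand side by $F_B(q)$.

\begin{theorem}\label{sign}
Assume that
\begin{enumerate}
\item every prime divisor of $n$ divides $aa'$, or
\item $a=2$ and $n$ is prime.
\end{enumerate}
Then the non-zero coefficients of $F_B(q)$ whose exponents lie in a
given class modulo $n$ all have the same sign.
\end{theorem}
The proof is in Section \ref{sign proof}. This is
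\cite[Theorems 3.5 and 3.12]{M}, except that $B$ is assumed odd there
in case (2). The case $a=2$, $a'=3$, $B=c=1$, $n$ prime is due to
Andrews \cite{A}.

\section{Proofs}\label{proof sec}

\subsection{Odd functions}\label{odd sec}
Call a function $w:\Z\to\Z$ {\it $(m,m')$-odd} if
\[
w(z+y)=-w(z-y)\qquad\text{for all } z\in m\Z,\ y\in m'\Z.
\]
Since $P\Z\subset a\Z$ and $P'\Z\subset a'\Z$, {\it every $(a,a')$-odd
function is $(P,P')$-odd}. Put
\[
E(x)=\frac{B(x^2-e^2)}{4aa'}.
\]

\begin{lem}\label{key}
If $w$ is $(P,P')$-odd, then
\[
\frac1{(q^n;q^n)_\infty}\sum_{x\in\Z}w(x)q^{E(x)}
=\sum_{0<r<P}\ \sum_{0<s<P'}w(P'r-Ps)\,X_{r,s}.
\]
\end{lem}
\begin{proof}
As $P$ and $P'$ are coprime, each integer is uniquely of the form
$x=P'k-Ps$ with $k\in\Z$ and $0\leq s<P'$. The terms with $s=0$ add up
to zero, because $w(-P'k)=-w(P'k)$ and $E$ is even.

Fix $s>0$ and put $g(k)=w(P'k-Ps)$. The hypothesis with $z=-Ps$ and
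with $z=PP'-Ps$ gives $g(k)=-g(-k)$ and $g(P+k)=-g(P-k)$. So $g$ is
odd, has period $2P$, and vanishes at $0$ and $P$. Therefore
\[
\sum_{k\in\Z}g(k)q^{E(P'k-Ps)}=\sum_{0<r<P}g(r)
\Big(\sum_{k\in r+2P\Z}-\sum_{k\in-r+2P\Z}\Big)q^{E(P'k-Ps)}.
\]
The factor multiplying $g(r)$ is $(q^n;q^n)_\infty X_{r,s}$. Indeed,
this is \eqref{RC} with $r,s,k,q$ replaced by $rb,sb',kb,q^n$, since
$p'kb-psb'=B(P'k-Ps)$ and $n/(pp')=1/(Baa')$. Now sum over $s$.
\end{proof}

\subsection{Proof of Theorem \ref{triple}}\label{triple proof}
We use Jacobi's identity \cite[(2.2.10)]{A1} in the form
\begin{equation}\label{JTP}
(\alpha,\beta,\alpha\beta;\alpha\beta)_\infty
=\sum_{j\in\Z}(-1)^j\alpha^{j(j+1)/2}\beta^{j(j-1)/2}.
\end{equation}
For $\alpha=q^{B(a'-c)/2}$ and $\beta=q^{B(a'+c)/2}$, the $j$-th term
has exponent $Bj(a'j-c)/2=E(2a'j-c)$. So the numerator in
\eqref{triple for} is $\sum_xw(x)q^{E(x)}$, where
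\[
w(2a'j-c)=(-1)^j\quad(j\in\Z),\qquad w=0\ \text{ elsewhere}.
\]

The function $w$ is $(2,a')$-odd. Indeed, let $2\mid z$ and $a'\mid y$.
Then $z+y\equiv z-y\pmod{2a'}$. So either $w$ vanishes at both points,
or $z+y=2a'j-c$ and $z-y=2a'j'-c$ with $j,j'\in\Z$. In the latter case
\begin{equation}\label{parity}
a'(j+j')=z+c.
\end{equation}
The right hand side is odd, and so $(-1)^j=-(-1)^{j'}$.

Thus Lemma \ref{key} applies. We have $w(x)=1$ exactly when
$x\equiv e\pmod{2aa'}$. Hence the coefficient
\begin{equation}\label{coef}
w(P'r-Ps)=-w(-P'r-Ps)
\end{equation}
is $1$ on $\A_1$, is $-1$ on $\A_2$, and is $0$ on all other pairs.
This proves \eqref{triple for}.

The same coefficient is non-zero exactly when $2a'\mid P'r-Ps+c$, that
is, when $r$ is odd and $Ps\equiv c\pmod{a'}$. As $a'$ is odd, it then
equals $(-1)^{(P'r-Ps+c)/2}$. This gives the form \eqref{intro}. \qed

\subsection{Proof of Theorem \ref{quint}}\label{quint proof}
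The quintuple product identity \cite{W} is
\begin{equation}\label{QP}
Q(u,v)=\sum_{j\in\Z}(u^{-3j}-u^{3j+1})v^{j(3j+1)/2}.
\end{equation}
For $u=q^{Bc}$ and $v=q^{2Ba'}$, the two terms with index $j$ have
exponents $E(a'(6j+1)-3c)$ and $E(-a'(6j+1)-3c)$. So the numerator in
\eqref{quint for} is $\sum_xw(x)q^{E(x)}$, where
\[
w(a'm-3c)=\pm1\ \text{ if }\ m\equiv\pm1\ (\mathrm{mod}\ 6),
\qquad w=0\ \text{ elsewhere}.
\]

The function $w$ is $(3,a')$-odd. Indeed, let $3\mid z$ and $a'\mid y$.
If $a'\nmid z+3c$, then $w(z\pm y)=0$. Otherwise $z+y=a'm-3c$ and
$z-y=a'm'-3c$ with $m,m'\in\Z$. Here $m-m'=2y/a'$ is even, and
$a'(m+m')=2z+6c$ is divisible by $3$. So $m'\equiv-m\pmod6$, as
required.

Again $w(x)=1$ exactly when $x\equiv e\pmod{2aa'}$, and the theorem
follows from Lemma \ref{key} and \eqref{coef}. \qed

\subsection{Proof of Theorems \ref{triple a} and \ref{quint a}}
\label{signed proof}
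Changing the signs of the variables in \eqref{JTP} or \eqref{QP}
changes some signs of $w$ and preserves its support. We check that the
new function is $(P,P')$-odd. Lemma \ref{key} and \eqref{coef} then
give the stated coefficients. Let $P\mid z$ and $P'\mid y$. By the
previous two proofs, we may assume that both points $z\pm y$ are in the
support.

In Theorem \ref{triple a} we have $w(2a'j-c)=(-1)^{j(j+\delta)/2}$.
This sign has period $4$ in $j$ and is reversed by $j\mapsto\delta-j$.
Since $n$ is even and $P'$ is odd, $4\mid P$. So \eqref{parity} gives
$j'\equiv\delta-j\pmod4$, as required.

In Theorem \ref{quint a} we have
\[
w(a'(6j+1)-3c)=\kappa(j),\qquad w(-a'(6j+1)-3c)=-\sigma\kappa(j),
\]
because $j(3j+1)/2\equiv j(j-1)/2\pmod 2$. The function $\kappa$ has
period $d$, and $\kappa(1-j)=\kappa(j-c_0)=\sigma\kappa(j)$. Replacing
$y$ by $-y$ if necessary, write $z+y=a'(6j+1)-3c$ and
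$z-y=-a'(6j'+1)-3c$. Then
\[
y/a'=3(j+j')+1,\qquad z=3a'(j-j')-3c.
\]
If $d\mid P'/a'$, the first equation gives $j'\equiv1-j\pmod d$. If
$d\mid P$ and $c\equiv c_0\pmod d$, the second gives
$j'\equiv j-c_0\pmod d$, since $a'$ is odd and $d\mid 2c_0$. In both
cases $w(z-y)=-\sigma\kappa(j')=-\kappa(j)=-w(z+y)$. \qed

\subsection{Proof of Theorem \ref{sign}}\label{sign proof}
As in \cite{A} and \cite{M}, we bound the number of characters that
meet one class of exponents. We have
\[
F_B(q)=F_1(q^B)\,\frac{(q^{Bn};q^{Bn})_\infty}{(q^n;q^n)_\infty}.
\]
The last factor is a series in $q^n$ with non-negative coefficients,
and $B$ is invertible modulo $n$. So we may take $B=1$.

Write $n=n_1n_2$, where $n_1$ is a power of $a$ and $a\nmid n_2$. Apply
Theorem \ref{triple} or \ref{quint} with $p=an_1$, $p'=a'n_2$ and
$b=b'=1$. Let $(r,s)$ be a contributing pair and $f=f_{r,s}$. Since
$E(-p'r-ps)=E(p'r-ps)+nrs$, all exponents of $X_{r,s}$ are congruent
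modulo $n$ to
\[
E(2aa'f+e)=f(aa'f+e).
\]
By \eqref{f}, the class of $f$ modulo $n$ determines $\pm p'r-ps$
modulo $2pp'$. This determines $s$, and then $r$. So if two different
pairs, with values $f$ and $f'$, meet the same class of exponents, then
\begin{equation}\label{collision}
n\nmid f-f',\qquad n\mid(f-f')\big(aa'(f+f')+e\big).
\end{equation}

In case (1) the last factor is coprime to $n$, because
$\gcd(e,aa')=1$. Hence \eqref{collision} is impossible. Each class
meets at most one character, and the claim follows.

In case (2) we may now assume $n\nmid2a'$. Then $p=2$, $p'=2\ell+1$,
and by \eqref{collision} each class meets at most two characters. It
remains to show that $\chi^{(2,p')}_{1,s'}-\chi^{(2,p')}_{1,s}$ has
non-negative coefficients whenever $1\leq s<s'\leq\ell$ and the
positive number $h=\Delta_{1,s}-\Delta_{1,s'}$ is an integer.

By Theorem \ref{triple} with $n=1$, the series
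$q^{-\Delta_{1,s}}\chi^{(2,p')}_{1,s}(q)$ counts partitions into parts
not congruent to $0,\pm s$ modulo $2\ell+1$. By Gordon's theorem
\cite[Theorem 7.5]{A1}, it also counts the set $G_s$ of partitions
$\lambda_1\geq\lambda_2\geq\cdots$ which have fewer than $s$ parts
equal to $1$ and satisfy $\lambda_i-\lambda_{i+\ell-1}\geq2$ whenever
both parts exist. Add $h$ to the largest part, sending the empty
partition to $(h)$. This is an injection $G_s\to G_{s'}$ which raises
the size by $h$, and the inequality follows. \qed

\end{document}
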